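\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Ex}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Necessary and sufficient compactness conditions\\ for Cauchy and nonlocal problems in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which linear parts $A$ allow an existence theory for $x'=Ax+f(t,x)$ in an arbitrary Banach space. If the semigroup generated by $A$ is not compact, then every continuous $f$ can be uniformly approximated by continuous maps for which the equation has no mild solution on any interval. This is a converse of Pazy's existence theorem. It also shows that the weak form of Peano's theorem fails in every infinite dimensional Banach space. For locally Lipschitzian $f$ with a bounding function, and a nonlocal condition given by a measure, we find the exact condition for solvability. It is the compactness of the semigroup for periodic and multipoint problems, and the compactness of the resolvent for the mean value problem. When it fails, there is a uniformly open set of nonlinearities without solutions.

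\vspace{0.4cm}
\noindent\textbf{AMS Subject Classification:} Primary 34G20. Secondary 34B10, 34A12, 47D06, 47H10.

\smallskip
\noindent\textbf{Keywords:} Semilinear evolution equations; Peano's theorem; compact semigroups; multipoint and mean value conditions; bounding functions.
\end{abstract}

\section{Introduction}

Consider the semilinear evolution equation
\begin{equation}\label{eq}
x'(t)=Ax(t)+f(t,x(t))
\end{equation}
in a Banach space $E$, where $A$ generates a $C_0$-semigroup $\{S(t)\}_{t\ge0}$ and $f$ is continuous. Solutions are always understood in the mild sense. The semigroup is \emph{compact} if $S(t)$ is compact for every $t>0$. This is the case for diffusion in a bounded domain. It is not the case for diffusion in $\R^n$, or for Schr\"odinger, wave and transport equations.

On an interval $[0,T]$ we couple \eqref{eq} with the nonlocal condition
\begin{equation}\label{nl}
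x(0)=M(x):=\int_{(0,T]}x(t)\,d\mu(t),
\end{equation}
where $\mu$ is a signed Borel measure with $|\mu|((0,T])\le1$. The main instances are the mean value condition
\begin{equation}\label{mean}
x(0)=\frac1T\int_0^Tx(t)\,dt
\end{equation}
and the multipoint condition
\begin{equation}\label{multi}
x(0)=\sum_{i=1}^q\alpha_ix(t_i),\qquad 0<t_1<\dots<t_q\le T,\quad 0<\sum_{i=1}^q|\alpha_i|\le1,
\end{equation}
which contains the periodic and antiperiodic ones. Let $B$ be the open unit ball of $E$ and fix $r>0$. For problem \eqref{eq}-\eqref{nl} we assume that $\|S(t)\|\le1$ and that
\begin{itemize}
\item[$(f)$] $f\colon[0,T]\times E\to E$ is continuous, and $\|f(t,x)\|\le\nu(t)$ for $x\in r\overline B$, with $\nu\in L^1(0,T)$;
\item[$(V)$] $\displaystyle\lim_{h\to0^+}\frac{\|x-hf(t,x)\|-r}{h}>0$ for $t\in(0,T]$ and $\|x\|=r$.
\end{itemize}
In a Hilbert space $(V)$ reads $\langle x,f(t,x)\rangle<0$. In general it is equivalent to the existence of a bounding function on $rB$ (see Section \ref{s:abs}).

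\smallskip
Pazy \cite{Pa75} proved that, for a compact semigroup and a continuous $f$, every Cauchy problem for \eqref{eq} has a local solution. Periodic solutions in invariant convex sets were studied by Pr\"uss \cite{Pr}, and nonlocal conditions by Byszewski \cite{By}, Liang-Liu-Xiao \cite{LLX} and many others. Our starting point is the theorem of Benedetti-Malaguti-Taddei \cite[Theorem 3.1]{BMT}. If $E$ is reflexive and the semigroup is compact, it gives a solution under $(f)$ and $(V)$ for a class of operators $M$ that includes \eqref{nl}. Superlinear terms are treated by Benedetti-Ciani \cite{BC}. Much work has gone into removing the compactness of the semigroup. It is usually replaced by a further assumption on $f$, such as an estimate in a measure of noncompactness \cite{KOZ} or weak continuity \cite{BLT}.

The negative results we know of concern $A=0$. After Dieudonn\'e's example in $c_0$ \cite{Di}, Godunov \cite{Go75} showed that Peano's theorem fails in every infinite dimensional Banach space. Nonexistence for a fixed Cauchy problem is dense (Pianigiani \cite{Pi}), although existence is generic (Lasota-Yorke \cite{LY}). The \emph{weak form} of Peano's theorem asks only for one solution on some interval. It was disproved by Godunov \cite{Go74} in Hilbert space, by Shkarin \cite{Sh} in spaces having a complemented subspace with an unconditional basis, and by H\'ajek-Johanis \cite{HJ} in spaces with an infinite dimensional separable quotient; see also \cite{BMR}. Equations in $\ell^2$ with an invariant ball and no periodic solution go back to Deimling \cite{De}.

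\smallskip
Our first result shows that Pazy's hypothesis is necessary, for every generator in every Banach space.

\begin{theorem}\label{t:peano}
Let $A$ generate a $C_0$-semigroup on $E$ which is not compact.
\begin{itemize}
\item[(i)] For every continuous $f_0\colon\R\times E\to E$ and every $\varepsilon>0$ there is a continuous $f\colon\R\times E\to E$ with $\sup\|f-f_0\|\le\varepsilon$ such that \eqref{eq} has no solution on any interval of positive length.
\item[(ii)] There is a continuous $f\colon E\to E$ such that the autonomous equation $x'=Ax+f(x)$ has no solution on any interval of positive length.
\end{itemize}
\end{theorem}

Thus Peano's theorem for \eqref{eq}, in the usual or in the weak form, holds if and only if the semigroup is compact. For $A=0$, part (ii) removes the hypothesis of a separable quotient from \cite{HJ}. Part (i) with $f_0(t,x)=-x$ shows that compactness cannot be weakened in \cite[Theorem 3.1]{BMT}, whatever $M$ is.

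If $f$ is locally Lipschitzian in $x$, the Cauchy problem is well posed and the answer depends on $\mu$. It is expressed by the operators
\[
M_{a,b}\,x:=\int_{(a,b]}S(t-a)x\,d\mu(t),\qquad x\in E,
\]
through the condition
\begin{itemize}
\item[$(K)$] $M_{a,b}$ is compact whenever $0\le a<b\le T$.
\end{itemize}

\begin{theorem}\label{t:nonlocal}
Let $A$ generate a contraction semigroup on a Banach space $E$. Fix $\mu$ and $r$.
\begin{itemize}
\item[(i)] Problem \eqref{eq}-\eqref{nl} is solvable for every $f$ satisfying $(f)$ and $(V)$ if and only if the semigroup is compact.
\item[(ii)] It is solvable for every such $f$ which is locally Lipschitzian in $x$ if and only if $(K)$ holds.
\item[(iii)] For the multipoint condition \eqref{multi}, $(K)$ holds if and only if the semigroup is compact. For the mean value condition \eqref{mean}, $(K)$ holds if and only if $A$ has compact resolvent.
\end{itemize}
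\end{theorem}

When $(K)$ fails, our counterexample is globally Lipschitzian and remains one under all uniformly small perturbations (Theorem \ref{t:non}). So, in contrast with the Cauchy problem, existence is not even generic. When $(K)$ holds, no bound on the Lipschitz constant is needed. This gives solutions of mean value problems for equations with no smoothing effect (Theorem \ref{t:sch}).

The counterexamples are abstract nonlinearities, not superposition operators. We do not know whether $f$ in Theorem \ref{t:peano} can always be taken H\"older continuous.

\smallskip
Section \ref{s:pre} collects notation and two lemmas. Parts (i) and (ii) of Theorem \ref{t:nonlocal} are proved in Section \ref{s:abs}. Part (iii) and the applications are in Section \ref{s:app}. Section \ref{s:peano} contains the proof of Theorem \ref{t:peano}, which does not use Sections \ref{s:abs} and \ref{s:app}.

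\section{Preliminary results and notation}\label{s:pre}

All spaces are real; a complex space is regarded as a real one. We write $\mathcal L(E)$ for the bounded operators on $E$ and $\N=\{0,1,\dots\}$. A \emph{mild solution} of \eqref{eq} on an interval $I$ is a continuous $x\colon I\to E$ with
\[
x(t)=S(t-s)x(s)+\int_s^tS(t-\tau)f(\tau,x(\tau))\,d\tau,\qquad s\le t,\quad s,t\in I.
\]
Applying $S(c-t)$ to this formula gives
\begin{equation}\label{chart}
\frac{d}{dt}\,S(c-t)x(t)=S(c-t)f(t,x(t)),\qquad t\in I,\ t\le c.
\end{equation}

We use the following standard facts.
\begin{itemize}
\item[(a)] If $C\in\mathcal L(E)$, then $A-C$ generates a $C_0$-semigroup, which is compact if and only if $S$ is. The equation $x'=(A-C)x+[Cx+f(t,x)]$ has the same mild solutions as \eqref{eq} (see \cite[Section III.1]{EN}).
\item[(b)] If $S$ is compact and $\nu\in L^1(0,T)$, the functions $t\mapsto\int_0^tS(t-s)h(s)\,ds$ with $\|h(s)\|\le\nu(s)$ form a relatively compact subset of $C([0,T],E)$ (see \cite[Chapter 8]{Vr}).
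\item[(c)] The quotient map of a Banach space onto its quotient by a closed subspace has a continuous right inverse (Bartle-Graves \cite{BG}).
\item[(d)] Every open cover of a metric space admits a subordinate locally finite partition of unity. It also has an open refinement which is a countable union of discrete families (see \cite[Sections 4.4, 5.1]{Eng}). A family is \emph{discrete} if each point has a neighbourhood meeting at most one of its members.
\end{itemize}

A noncompact operator need not be bounded below on any infinite dimensional subspace. The next lemma extracts the structure that is always present.

\begin{lemma}\label{l:bio}
Let $\mathcal F\subset\mathcal L(E)$ be finite and let $C_0,\dots,C_N\in\mathcal F$ be noncompact. There are bounded families $x_{j,n}\in E$ and $\varphi_{j,n}\in E^*$, for $0\le j\le N$ and $n\in\N$, such that
\[
\varphi_{j,n}(C_jx_{j,n})=1,\qquad \varphi_{j,n}(Lx_{k,i})=0\quad\text{for } L\in\mathcal F,\ (j,n)\ne(k,i).
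\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that, for each $j$, the unit ball contains a sequence $\{\xi_m\}$ with $\|C_j\xi_m-C_j\xi_{m'}\|\ge\delta$ for $m\ne m'$. Let $X\subset E$ be a closed subspace of finite codimension and $Y\subset E$ a subspace of finite dimension. We claim that there is $x\in X$ with
\begin{equation}\label{far}
\|x\|\le3,\qquad \dist(C_jx,Y)\ge\delta/4.
\end{equation}
Passing to a subsequence, we may assume that $\{\xi_m\}$ converges in $E/X$. For every $m$ there is $m'>m$ with $\dist(C_j\xi_{m'}-C_j\xi_m,Y)\ge\delta/3$. Otherwise all later terms $C_j\xi_{m'}$ would lie within $\delta/3$ of a bounded, hence totally bounded, subset of $C_j\xi_m+Y$, and two of them would be closer than $\delta$. For large $m$ the vector $\xi_{m'}-\xi_m$ is as close to $X$ as we wish, and \eqref{far} follows.

Now enumerate the pairs $(j,n)$ and proceed by recursion. At the pair $(j,n)$, let $X$ be the common kernel of the functionals $\varphi\circ L$ and let $Y$ be the span of the vectors $Lx$. Here $L$ runs over $\mathcal F$, and $\varphi$, $x$ run over the elements already chosen. Take $x_{j,n}$ from \eqref{far}. By the Hahn-Banach theorem there is $\varphi_{j,n}$, of norm at most $4/\delta$, which vanishes on $Y$ and equals $1$ at $C_jx_{j,n}$.
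\end{proof}

Let $e_n$ be the unit vectors of $\ell^1$, and let $\gamma\colon[0,\infty)\to\ell^1$ be the polygonal path
\[
\gamma(n+s)=(1-s)e_n+se_{n+1},\qquad n\in\N,\ 0\le s\le1.
\]
The set
\[
Z=\{a\gamma(s):0\le a\le1,\ s\ge0\}
\]
is the union of the triangles $Z_n=\operatorname{conv}\{0,e_n,e_{n+1}\}$. It was used by Lin-Sternfeld \cite{LS} to construct Lipschitzian maps without fixed points, and the next lemma is essentially theirs. We include a proof because we need to pass from the norm of $\ell^\infty$ to that of $\ell^1$.

\begin{lemma}\label{l:fan}
Give $Z$ the metric of $\ell^1$. There are a Lipschitzian retraction $\Pi\colon\ell^\infty\to Z$ and a Lipschitzian map $\Psi\colon Z\to Z$ with $\inf_{y\in Z}\|\Psi(y)-y\|_1>0$.
\end{lemma}

\begin{proof}
Put $\Pi_0(y)_n=\big(y_n-\sup_{|m-n|\ge2}y_m^+\big)^+$. The support of $\Pi_0(y)$ lies in a pair of consecutive indices, and each coordinate is $2$-Lipschitzian. Hence $\Pi_0\colon\ell^\infty\to\ell^1$ is $8$-Lipschitzian. It is the identity on $Z$, so we can take $\Pi=\Pi_0/\max\{1,\|\Pi_0\|_1\}$.

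For $y=a\gamma(s)$ write $s_1=\min\{s,1\}$ and $s_2=(s-1)^+$, and set
\[
\Psi(y)=\begin{cases}
(1-3as_1)\,e_0, & 0\le a\le\frac13,\\
\big(1-(2-3a)s_1\big)\,\gamma(s_2), & \frac13\le a\le\frac23,\\
\gamma(s_2+6a-4), & \frac23\le a\le1.
\end{cases}
\]
The formulas agree at $a=\frac13$ and $a=\frac23$. Since $as_1=\|y\|_1-y_0$, the map $\Psi$ is Lipschitzian on each $Z_n$, with a constant independent of $n$. Two points $y,y'\in Z$ are joined through their coordinatewise minimum by two segments of total length $\|y-y'\|_1$, each contained in a triangle. So $\Psi$ is Lipschitzian on $Z$.

Suppose that $\Psi(y)=y$. In the first case $y$ is a multiple of $e_0$, so $as_1=0$ and $\|\Psi(y)\|_1=1\ne a$. In the second case $s_2=s$, so $s=0$ and again $\|\Psi(y)\|_1=1\ne a$. In the third case $a=1$ and $s_2+2=s$, which is impossible. Thus $\|\Psi(y)-y\|_1$ has a positive minimum on each $Z_n$. For $s\ge2$ this quantity is unchanged when $s$ is replaced by $s+1$, so the minimum is the same for all $n\ge2$.
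\end{proof}

\section{Nonlocal problems in Banach spaces}\label{s:abs}

In this section and the next one, $\|S(t)\|\le1$. For $0\le a<c<b\le T$ we have
\begin{equation}\label{split}
M_{a,b}=M_{a,c}+S(c-a)M_{c,b},\qquad \|M_{a,c}\|\le|\mu|((a,c])\to0\quad\text{as } c\downarrow a.
\end{equation}
In particular a compact semigroup satisfies $(K)$ for every $\mu$.

In \cite{BMT} a bounding function on $rB$ is a map $V$ with $V\le0$ in $rB$, $V=0$ on its boundary, and $\liminf_{h\to0^-}V(x+hf(t,x))/h<0$ for $t\in(0,T]$, $\|x\|=r$. If $V$ is locally Lipschitzian, the last inequality gives $\dist(x-h_nf(t,x),r\overline B)\ge ch_n$ for some $c>0$ and some $h_n\to0^+$. The limit in $(V)$ exists by convexity, so $(V)$ follows. Conversely, under $(V)$ the map $\|x\|-r$ is a bounding function. The following lemma is therefore a special case of \cite[Theorem 5.1]{BMT}.

\begin{lemma}\label{l:inv}
Under $(f)$ and $(V)$, a solution with $\|x(0)\|<r$ remains in $rB$.
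\end{lemma}

\begin{proof}
Let $t$ be the first time at which $\|x(t)\|=r$. As $h\to0^+$,
\[
S(h)x(t-h)=x(t)-hf(t,x(t))+o(h).
\]
The left-hand side has norm at most $r$, which contradicts $(V)$.
\end{proof}

\begin{lemma}\label{l:comp}
Under $(f)$ and $(K)$, the operator $M$ maps the set of solutions $x\colon[0,T]\to r\overline B$ of \eqref{eq} to a relatively compact set.
\end{lemma}

\begin{proof}
Take a partition $0=s_0<\dots<s_m=T$. On $[s_i,s_{i+1}]$ we have $\|x(t)-S(t-s_i)x(s_i)\|\le\int_{s_i}^{s_{i+1}}\nu$. Hence
\[
\Big\|M(x)-\sum_{i<m}M_{s_i,s_{i+1}}x(s_i)\Big\|\le\max_{i<m}\int_{s_i}^{s_{i+1}}\nu .
\]
The sum ranges in a relatively compact set, and the right-hand side tends to $0$ with the mesh.
\end{proof}

\begin{theorem}\label{t:ex}
Assume $(f)$ and $(V)$. Suppose either that $(K)$ holds and $f$ is locally Lipschitzian in $x$, or that the semigroup is compact. Then \eqref{eq}-\eqref{nl} has a solution with values in $r\overline B$.
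\end{theorem}

\begin{proof}
In the first case the Cauchy problem has a unique maximal solution $x(\cdot\,;\xi)$, which depends continuously on the initial value $\xi$. For $\xi\in r\overline B$ it stays in $r\overline B$, by Lemma \ref{l:inv} and continuous dependence. By $(f)$ it is then defined on $[0,T]$. The map $\xi\mapsto M(x(\cdot\,;\xi))$ sends $r\overline B$ continuously into itself, and its range is relatively compact by Lemma \ref{l:comp}. Schauder's theorem gives a fixed point.

In the second case we regularize the initial value, as in \cite{BMT}. Let $p$ be the radial retraction onto $r\overline B$. For $m\ge1$ and $q\in C([0,T],E)$ set
\[
\mathcal T_m(q)(t)=\big(1-\tfrac1m\big)S\big(t+\tfrac1m\big)M(p\circ q)+\int_0^tS(t-s)f(s,p(q(s)))\,ds.
\]
The map $\mathcal T_m$ is continuous, and its range is relatively compact by fact (b) and the compactness of $S(\frac1m)$. So it has a fixed point $x_m$, and $\|x_m(0)\|<r$. Up to its first exit from $rB$ the function $x_m$ solves \eqref{eq}, so by Lemma \ref{l:inv} it never exits. By Lemma \ref{l:comp}, $M(x_m)$ converges along a subsequence. Then $x_m(0)=(1-\frac1m)S(\frac1m)M(x_m)$ has the same limit. By fact (b), a further subsequence of $\{x_m\}$ converges uniformly, and its limit solves \eqref{eq}-\eqref{nl}.
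\end{proof}

We turn to the converse. The idea is to store a point of $Z$ in the solution and to pass it from one short time interval to the next. The nonlocal condition returns it to $t=0$, where $\Psi$ is applied. Short intervals are needed because $S(t)$ may be compact, or even zero, for large $t$.

\begin{theorem}\label{t:non}
Suppose that $(K)$ fails. Then there are $\lambda,\delta>0$ and a map $f(t,x)=-\lambda x+F(t,x)$ with the following properties.
\begin{itemize}
\item[(i)] $F$ is continuous, Lipschitzian in $x$ uniformly in $t$, and $\sup\|F\|<\lambda r$. In particular $f$ satisfies $(f)$ and $(V)$.
\item[(ii)] If $\tilde f$ is continuous and $\sup\|\tilde f-f\|\le\delta$, then $x'=Ax+\tilde f(t,x)$ has no solution satisfying \eqref{nl}.
\end{itemize}
\end{theorem}

\begin{proof}
It is enough to find a bounded $F$ with the stated regularity and property (ii). Indeed, replacing $F$ by $\varepsilon F(t,x/\varepsilon)$ and $\delta$ by $\varepsilon\delta$ preserves (ii) and gives the bound in (i) for small $\varepsilon$. Condition $(V)$ then follows from $\|x-hf(t,x)\|\ge(1+h\lambda)r-h\sup\|F\|$ for $\|x\|=r$.

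\smallskip
\noindent STEP 1. \emph{The linear operators.}

\emph{(1a)} By \eqref{split}, $M_{s,T}$ is noncompact for some $s\in[0,T)$. The noncompact operators form an open set. So, again by \eqref{split}, there is $s_*\in(s,T)$ such that $S(\sigma)M_{s_*,T}$ is noncompact, where $\sigma=s_*-s$. In particular $S(\sigma)$ is noncompact.

Choose $N\ge2$ with $\tau:=s_*/N\le\sigma/2$, and put $t_j=j\tau$ for $0\le j\le N$. Let $t_{N+1}\in(s_*,T]$, with $t_{N+1}\le s_*+\tau$, and $\lambda>0$ be fixed below. For $0\le j\le N$ take a continuous $\theta_j\ge0$ with support in $(t_j,t_{j+1})$ and integral $1$. Define
\[
\Theta_j(t)=\int_0^t\theta_j,\qquad U(t)=e^{-\lambda t}S(t),\qquad K_j=\int_{(t_j,T]}\Theta_j(t)U(t-t_j)\,d\mu(t).
\]
We have $\|K_N-M_{s_*,T}\|\le\lambda T+|\mu|((s_*,t_{N+1}])$. We fix $\lambda$ and $t_{N+1}-s_*$ so small that $U(\sigma)K_N$ is noncompact.

\emph{(1b)} Since $\int e^{-\lambda t}\,d|\mu|<1$, the operator
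\[
Q=\Big(I-\int_{(0,T]}U(t)\,d\mu(t)\Big)^{-1}
\]
exists. It commutes with the semigroup. Put $c_0=\sigma$ and $c_j=t_{j-1}+\sigma$ for $1\le j\le N$, so that $c_j\ge t_{j+1}$ for every $j$. For $0\le j,k\le N$ let
\[
L_{j,k}=\begin{cases}U(c_j)QK_k+U(c_j-t_k), & k<j,\\ U(c_j)QK_k, & k\ge j.\end{cases}
\]
For the operators $L$, and for $\Lambda$, $J$ and $y$ below, indices are read modulo $N+1$. We claim that every $L_{k+1,k}$ is noncompact. For $k=N$ we have $L_{0,N}=QU(\sigma)K_N$, which is noncompact by (1a). For $k<N$,
\[
L_{k+1,k}=U(\sigma)\big[QU(t_k)K_k+I\big]=U(\sigma)Q\Big[I-\int_{(0,T]}(1-\Theta_k(t))U(t)\,d\mu(t)\Big].
\]
The last integral has norm less than $1$. So $L_{k+1,k}$ is the product of $U(\sigma)$ and an invertible operator, and the claim follows.

\emph{(1c)} Apply Lemma \ref{l:bio} with $C_k=L_{k+1,k}$, and with $\mathcal F$ consisting of all $L_{j,k}$ and all $U(c_j-t_j)$. Define bounded operators $J_k\colon\ell^1\to E$ and $\Lambda_k\colon E\to\ell^\infty$ by
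\[
J_ky=\sum_ny_nx_{k,n},\qquad \Lambda_kx=(\varphi_{k,n}(x))_n .
\]
Then, for $y\in\ell^1$,
\begin{equation}\label{orth}
\Lambda_{j-1}U(c_j-t_j)J_j=0,\qquad
\Lambda_{j-1}L_{j,k}J_ky=\begin{cases}y, & k\equiv j-1,\\ 0, &\text{otherwise.}\end{cases}
\end{equation}

\smallskip
\noindent STEP 2. \emph{The nonlinearity.}

\emph{(2a)} With the maps of Lemma \ref{l:fan}, set $\Phi_0=\Psi\circ\Pi$ and $\Phi_j=\Pi$ for $1\le j\le N$. Define
\[
F(t,x)=\theta_j(t)\,U(t-t_j)\,J_j\,\Phi_j\big(\Lambda_{j-1}U(c_j-t)x\big),\qquad t\in[t_j,t_{j+1}],
\]
and $F=0$ for $t\ge t_{N+1}$. This map is continuous, bounded and uniformly Lipschitzian in $x$.

\emph{(2b)} Let $x$ solve the nonlocal problem for some $\tilde f$ as in (ii). By fact (a) it is a mild solution of
\[
x'=(A-\lambda I)x+F(t,x)+h(t),\qquad \|h(t)\|\le\delta .
\]
We write $O(\delta)$ for terms of norm at most $C\delta$, with $C$ independent of $x$, $\tilde f$ and $\delta$. Put
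\[
\eta_j=\Lambda_{j-1}U(c_j-t_j)x(t_j),\qquad y_j=\Phi_j(\eta_j)\in Z .
\]
By \eqref{chart} and the first identity in \eqref{orth}, the derivative of $\Lambda_{j-1}U(c_j-t)x(t)$ on $[t_j,t_{j+1}]$ is $\Lambda_{j-1}U(c_j-t)h(t)$. So this function equals $\eta_j+O(\delta)$ there, and
\[
F(t,x(t))=\theta_j(t)U(t-t_j)J_jy_j+O(\delta),\qquad t\in[t_j,t_{j+1}].
\]
Consequently
\[
x(t)=U(t)x(0)+\sum_{k:\,t_k<t}\Theta_k(t)U(t-t_k)J_ky_k+O(\delta),\qquad t\in[0,T].
\]

\emph{(2c)} Integrating against $\mu$ and using \eqref{nl}, we get $x(0)=Q\sum_kK_kJ_ky_k+O(\delta)$. Therefore
\[
U(c_j-t_j)x(t_j)=\sum_{k=0}^NL_{j,k}J_ky_k+O(\delta).
\]
By \eqref{orth}, $\eta_j=y_{j-1}+O(\delta)$ in $\ell^\infty$. Since $\Pi$ is the identity on $Z$, we obtain in $\ell^1$
\[
y_j=y_{j-1}+O(\delta)\quad(1\le j\le N),\qquad y_0=\Psi(y_N)+O(\delta).
\]
Hence $\|\Psi(y_0)-y_0\|_1\le C\delta$. For small $\delta$ this contradicts Lemma \ref{l:fan}.
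\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nonlocal} (i) and (ii)]
Sufficiency is Theorem \ref{t:ex}, and necessity in (ii) is Theorem \ref{t:non}. If the semigroup is not compact, apply Theorem \ref{t:peano}(i) with $f_0(t,x)=-x$ and $\varepsilon=r/2$. The resulting $f$ satisfies $(f)$ and $(V)$, and \eqref{eq} has no solution on $[0,T]$.
\end{proof}

\section{Multipoint and mean value problems}\label{s:app}

The next result places $(K)$ between compactness of the resolvent and compactness of the semigroup. It contains Theorem \ref{t:nonlocal}(iii).

\begin{proposition}\label{p:K}
Let $\mu\ne0$.
\begin{itemize}
\item[(i)] If $(K)$ holds, then $A$ has compact resolvent.
\item[(ii)] If $\mu$ is absolutely continuous and $A$ has compact resolvent, then $(K)$ holds.
\item[(iii)] If $\mu$ has an atom, then $(K)$ holds if and only if the semigroup is compact.
\end{itemize}
\end{proposition}

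\begin{proof}
(i) Let $R=(I-A)^{-1}$, so that $\|S(t)R-R\|\le t\|AR\|\le2t$. Along the dyadic partitions of $(0,T]$, the sums $\sum|\mu((a,b])|$ tend to $|\mu|((0,T])$. Hence there are arbitrarily short intervals with $|\mu((a,b])|\ge\frac12|\mu|((a,b])>0$. For these,
\[
\Big\|\frac{M_{a,b}R}{\mu((a,b])}-R\Big\|\le4(b-a).
\]
So $R$ is a norm limit of compact operators.

(ii) For $a\le c<d$ the operator $\int_c^dS(t-a)\,dt$ maps $E$ boundedly into $D(A)$ with the graph norm, so it is compact. Approximating the density of $\mu$ in $L^1$ by step functions, we approximate $M_{a,b}$ in norm by linear combinations of such operators.

(iii) Let $\mu(\{b\})=\alpha\ne0$ and $t>0$. For small $h>0$,
\[
\|S(t-h)M_{b-h,b}-\alpha S(t)\|\le|\mu|((b-h,b)),
\]
and the right-hand side tends to $0$ with $h$. So $(K)$ implies that $S(t)$ is compact. The converse follows from \eqref{split}.
\end{proof}

As an application, consider the dispersive counterpart of the parabolic model in \cite{BMT}:
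\begin{equation}\label{sch}
u_t=i\Delta u+\int_Dk(\xi,y)u(t,y)\,dy-bu+g(t,u),\qquad u=0\ \text{ on }\partial D,
\end{equation}
where $D\subset\R^n$ is bounded and open, $k\in L^2(D\times D)$ and $b\in\R$.

\begin{theorem}\label{t:sch}
Let $g\colon[0,T]\times\mathbb C\to\mathbb C$ be continuous and uniformly Lipschitzian in $u$, with any constant. Suppose that $\operatorname{Re}(\bar u\,g(t,u))\le L|u|^2+C$ and $b>L+\|k\|_{L^2}$. Then \eqref{sch} has a mild solution in $L^2(D,\mathbb C)$ with
\[
u(0,\cdot)=\frac1T\int_0^Tu(t,\cdot)\,dt .
\]
\end{theorem}

\begin{proof}
The operator $i\Delta$ with Dirichlet conditions generates a unitary group and has compact resolvent, so $(K)$ holds. The remaining terms define a continuous $f$, Lipschitzian in $x$, with
\[
\operatorname{Re}\langle x,f(t,x)\rangle\le(L+\|k\|_{L^2}-b)\|x\|^2+C|D|.
\]
Thus $(f)$ and $(V)$ hold for large $r$, and Theorem \ref{t:ex} applies.
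\end{proof}

\begin{Ex}\rm
Let $A$ be skew-adjoint with compact resolvent and eigenvalues $i\omega_n$. Then $M_{a,b}$ is diagonal, and $(K)$ says that $\int_{(a,b]}e^{i\omega_nt}\,d\mu(t)\to0$ for all $a<b$. For singular measures, solvability therefore depends on the Fourier transform of $\mu$ along the spectrum.
\end{Ex}

\begin{Ex}\rm
The right translation semigroup on $L^2(0,1)$, used in age-structured models, has compact resolvent and vanishes for $t\ge1$. It is not compact. The mean value problem is solvable for every locally Lipschitzian $f$ satisfying $(f)$ and $(V)$. For some such $f$ the periodic problem is not, however large the period is.
\end{Ex}

\begin{Ex}\rm
Let $A$ be the Dirichlet Laplacian in $L^2(D)$, where $D$ contains infinitely many disjoint balls of equal radius. Translates of a test function show that the resolvent is not compact. So Theorem \ref{t:non} applies to every $\mu\ne0$.
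\end{Ex}

\section{Equations without mild solutions}\label{s:peano}

We first build an equation in a sequence space with no solution across $t=0$. We then place a copy of it at each rational time, on its own set of coordinates. This second device follows the examples for $A=0$ in \cite{Go74,Sh,HJ}. Here the field must be continuous from $\ell^\infty$ into $\ell^1$, since this is all that Lemma \ref{l:bio} allows us to transplant. We achieve this by using both sides of the singular time.

\begin{lemma}\label{l:G}
There is a continuous $G\colon\R\times\ell^\infty\to\ell^1$, with $\|G\|_1\le1$, such that $y'=G(t,y)$ has no solution $y\colon(-\eta,\eta)\to\ell^\infty$ for any $\eta>0$.
\end{lemma}

\begin{proof}
For $w\in c_0$ put
\[
\rho(w)=\sup_{n\in\N}\ n\min\{1,(8|w_n|-1)^+\}.
\]
Locally this is a maximum of finitely many continuous functions, so $\rho\colon c_0\to[0,\infty)$ is continuous. Moreover
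\begin{equation}\label{rank}
|w_n|\ge\tfrac14\quad\Longrightarrow\quad\rho(w)\ge n.
\end{equation}

Index the coordinates by $\N\times\N$ and write $y=(y^k)_{k\in\N}$, where each block $y^k$ is a sequence. Choose even continuous functions $\theta_k$, supported in $\{2^{-k-1}\le|t|\le2^{-k}\}$, with $0\le\theta_k\le2^{-k-1}$ and $a_k:=\int_0^\infty\theta_k>0$. Define $H\colon\R\times c_0\to\ell^1$ block by block:
\[
H^k(t,y)=\theta_k(t)\,\gamma\big(\rho(y^{k+1}/a_{k+1})+2\big).
\]
Each block is continuous and has norm at most $2^{-k-1}$. So $H$ is continuous and $\|H\|_1\le1$.

Suppose that $y\colon(-\eta,\eta)\to c_0$ solves $y'=H(t,y)$. For all $k$ with $2^{-k}<\eta$ put
\[
w^k_\pm=y^k(\pm2^{-k})/a_k,\qquad R_k=\max\{\rho(w^k_+),\rho(w^k_-)\}.
\]
The block $y^{k+1}$ is constant on each of the two intervals $\pm[2^{-k-1},2^{-k}]$. Integrating the equation for $y^k$ over $[-2^{-k},2^{-k}]$ therefore gives
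\[
w^k_+-w^k_-=\gamma\big(\rho(w_+^{k+1})+2\big)+\gamma\big(\rho(w_-^{k+1})+2\big).
\]
Both vectors on the right are nonnegative, and one of them is $\gamma(R_{k+1}+2)$. This vector has a coordinate at least $\frac12$ at some index $n\ge R_{k+1}+1$. So the $n$-th coordinate of $w^k_+$ or of $w^k_-$ has modulus at least $\frac14$, and \eqref{rank} gives
\[
R_k\ge R_{k+1}+1 .
\]
This holds for all large $k$, which is impossible for a sequence in $[0,\infty)$.

By fact (c), the quotient map $y\mapsto[y]$ of $\ell^\infty$ onto $\ell^\infty/c_0$ has a continuous right inverse $\beta$. Set $G(t,y)=H(t,y-\beta([y]))$. If $y'=G(t,y)$, then $y'\in c_0$, so $[y]$ is constant. Hence $y-\beta([y])$ is a $c_0$-valued solution of the equation for $H$, and there is none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:peano}]
Fix $\sigma>0$ such that $S(\sigma)$ is noncompact, and let $W=(0,\sigma)\times E$. For part (i) it suffices to construct $f$ on $W$ in such a way that $f-f_0\to0$, uniformly in $x$, as $t\to0$ and as $t\to\sigma$. Indeed, we can then repeat the construction on every strip $(m\sigma,(m+1)\sigma)\times E$, $m\in\mathbb Z$, and put $f=f_0$ for $t\in\sigma\mathbb Z$. Every interval of positive length has a subinterval inside one of the intervals $(m\sigma,(m+1)\sigma)$.

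\smallskip
\noindent STEP 1. \emph{Approximation of $f_0$.}

\emph{(1a)} Put $\varepsilon(t)=\frac\varepsilon2\min\{1,t,\sigma-t\}$. Given $(t_*,x_*)\in W$, let $v=f_0(t_*,x_*)$ and choose $s\in(0,t_*)$ close to $t_*$. By strong continuity, $(t_*,x_*)$ has a neighbourhood in which $t>s$ and
\[
\|S(t-s)v-f_0(t,x)\|<\varepsilon(t).
\]
A locally finite partition of unity $\{\psi_\iota\}$ subordinate to these neighbourhoods gives a continuous map
\[
f_1(t,x)=\sum_\iota\psi_\iota(t,x)S(t-s_\iota)v_\iota,\qquad \|f_1(t,x)-f_0(t,x)\|\le\varepsilon(t).
\]
The map $S(\sigma-t)f_1(t,x)=\sum_\iota\psi_\iota(t,x)S(\sigma-s_\iota)v_\iota$ takes its values, locally, in a finite dimensional subspace.

\emph{(1b)} By fact (d), $W$ is covered by countably many discrete families $\{O_\alpha\}_{\alpha\in\mathcal A_m}$, $m\in\N$, of open subsets with the following property. For each $\alpha$ there is a finite dimensional subspace $Y_\alpha$ such that
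\begin{equation}\label{fin}
S(\sigma-t)f_1(t,x)\in Y_\alpha\qquad\text{for }(t,x)\in O_\alpha .
\end{equation}
For integers $l\ge1$ put
\[
\chi_{\alpha,l}(t,x)=\min\big\{1,\ l\dist\big((t,x),(\R\times E)\setminus O_\alpha\big)\big\}.
\]
This function vanishes outside $O_\alpha$, and it is at most $l\min\{t,\sigma-t\}$ on $W$.

\smallskip
\noindent STEP 2. \emph{The perturbation.}

\emph{(2a)} By Lemma \ref{l:bio} there are bounded sequences $x_n\in E$ and $\varphi_n\in E^*$ with $\varphi_i(S(\sigma)x_n)=\delta_{in}$. Consider the countably many triples $\kappa=(m,l,q)$, where $m\in\N$, $l\ge1$ and $q\in\mathbb Q\cap(0,\sigma)$. Split $\N$ into infinite disjoint sets $I_\kappa$, one for each triple.

Fix $\kappa=(m,l,q)$ and $\alpha\in\mathcal A_m$. Divide $I_\kappa$ into infinitely many groups of $\dim Y_\alpha+1$ indices. In each group, a nontrivial linear combination of the $\varphi_i$ vanishes on $Y_\alpha$. Normalize it so that all its coefficients have modulus at most $1$ and one of them equals $1$. Let $\tilde\varphi_j$ be the combination obtained from the $j$-th group, and let $n_j$ be an index at which its coefficient is $1$. Define
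\[
\Lambda_{\kappa,\alpha}x=(\tilde\varphi_j(x))_j,\qquad J_{\kappa,\alpha}y=\sum_jy_jx_{n_j}.
\]
Then $\Lambda_{\kappa,\alpha}\colon E\to\ell^\infty$ is bounded, $J_{\kappa,\alpha}\colon\ell^1\to E$ has norm at most $\sup_n\|x_n\|$, and
\begin{equation}\label{ind}
\begin{gathered}
\Lambda_{\kappa,\alpha}Y_\alpha=\{0\},\qquad \Lambda_{\kappa,\alpha}S(\sigma)J_{\kappa,\alpha}y=y\quad(y\in\ell^1),\\
\Lambda_{\kappa,\alpha}S(\sigma)J_{\kappa',\alpha'}=0\quad\text{if }\kappa'\ne\kappa .
\end{gathered}
\end{equation}

\emph{(2b)} Let $C_*=\sup_n\|x_n\|\cdot\sup_{t\le\sigma}\|S(t)\|$, and choose $\varepsilon_\kappa>0$ with $C_*\sum_\kappa\varepsilon_\kappa\le\varepsilon/2$. With $G$ from Lemma \ref{l:G}, set
\[
F_\kappa(t,x)=\varepsilon_\kappa\sum_{\alpha\in\mathcal A_m}\chi_{\alpha,l}(t,x)\,S(t)J_{\kappa,\alpha}\,
G\big(t-q,\ \varepsilon_\kappa^{-1}\Lambda_{\kappa,\alpha}S(\sigma-t)x\big).
\]
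The family $\{O_\alpha\}_{\alpha\in\mathcal A_m}$ is discrete, so at most one term is nonzero near each point of $W$. Hence $F_\kappa$ is continuous and
\[
\|F_\kappa(t,x)\|\le C_*\varepsilon_\kappa\min\{1,\,lt,\,l(\sigma-t)\}.
\]
It follows that $f=f_1+\sum_\kappa F_\kappa$ is continuous on $W$, that $\|f-f_0\|\le\varepsilon$, and that $f-f_0\to0$ uniformly at both ends of the strip.

\emph{(2c)} Suppose that $x$ solves \eqref{eq} on an open subinterval of $(0,\sigma)$. Its graph meets some $O_\alpha$, with $\alpha\in\mathcal A_m$. So there are $l$ and a smaller open interval $I$ on which $\chi_{\alpha,l}(t,x(t))=1$. Choose a rational $q\in I$, let $\kappa=(m,l,q)$, and put
\[
y(t)=\varepsilon_\kappa^{-1}\Lambda_{\kappa,\alpha}S(\sigma-t)x(t).
\]
We compute $y'$ on $I$ by \eqref{chart}. By \eqref{fin} and \eqref{ind}, the term $f_1$ and the terms $F_{\kappa'}$ with $\kappa'\ne\kappa$ contribute nothing. In $F_\kappa$ only the index $\alpha$ is active. Therefore
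\[
y'(t)=G(t-q,y(t)),\qquad t\in I,
\]
in contradiction with Lemma \ref{l:G}. This proves (i).

\smallskip
\noindent STEP 3. \emph{The autonomous equation.} We use one coordinate as the time variable. Since $A$ is closed and densely defined, there are $\varphi\in D(A^*)$ and $e\in D(A)$ with $\varphi(e)=1$. Let $Px=x-\varphi(x)e$ be the associated projection onto $E_0=\ker\varphi$, and put
\[
Cx=(A^*\varphi)(x)\,e+\varphi(x)\,PAe .
\]
Then $C$ is bounded and of finite rank, and $A-C=PAP$ on $D(A)$. So the semigroup generated by $A-C$ commutes with $P$ and fixes $e$. It restricts to a semigroup on $E_0$, whose generator we call $A_0$. By fact (a), this restriction is not compact.

By part (i) there is a continuous $F\colon\R\times E_0\to E_0$ such that $z'=A_0z+F(t,z)$ has no solution on any interval of positive length. Define
\[
f(x)=-Cx+e+F(\varphi(x),Px).
\]
A solution of $x'=Ax+f(x)$ is a mild solution of $x'=(A-C)x+e+F(\varphi(x),Px)$. Applying $\varphi$, we find $\varphi(x(t))=t+c$ for a constant $c$. Applying $P$, we see that $z(t)=Px(t-c)$ solves $z'=A_0z+F(t,z)$. This is impossible, and (ii) is proved.
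\end{proof}

\end{document}
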